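\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Law of large numbers over every irrational rotation]{Cylinder flows with a law of large numbers over every irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cirilo, Lima and Pujals on the existence of cylinder flows that are ergodic and rationally ergodic along a subsequence. Both properties come from a single estimate for a coboundary, combined with Baire's theorem. The proof works for every irrational rotation and gives a roof function with values in $\{-1,0,1\}$.
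\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple way of finding cylinder flows with a {\it law of large numbers}. Given an irrational number $\al$ and a measurable {\it roof function} $\phi:\T\to\Z$ on the circle $\T=\R/\Z$, the associated {\it cylinder flow} is
\begin{equation}\label{eq flow}
\begin{array}{rcrcl}
F=F_\phi&:&\T\times\Z&\longrightarrow&\T\times\Z\\
&&(x,y)&\longmapsto&(x+\al,y+\phi(x)).
\end{array}
\end{equation}
It is invertible and preserves the infinite measure $\mu$, the product of Lebesgue measure and counting measure.

By a theorem of J. Aaronson, the Birkhoff sums $S_Nf$ of a conservative ergodic map with an infinite invariant measure admit no normalization by constants that makes them converge almost everywhere to $\int f\,d\mu$ for all integrable $f$ (see \S 2.4 of \cite{Aa97}). He introduced {\it rational ergodicity}, a second moment bound on the number of returns to a set, as a condition under which the integral can still be recovered from a typical orbit (see \S 3.3 of \cite{Aa97}).

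The most studied roof function is $\ind_{[0,1/2)}-\ind_{[1/2,1)}$. Its cylinder flow was shown to be ergodic by K. Schmidt \cite{Sc} for one angle, and by J.-P. Conze and M. Keane \cite{CK} for all irrational angles. Aaronson and Keane \cite{AK} proved rational ergodicity for quadratic $\al$. Their renormalization method was extended to badly approximable $\al$ by Aaronson, M. Bromberg and H. Nakada \cite{ABN}, who also consider subsequence versions, and to other step functions over quadratic $\al$ by Aaronson, Bromberg and N. Chandgotia \cite{ABC}.

The irrationals that are not badly approximable, those with $\liminf_q q\|q\al\|=0$, are the subject of Theorem 1.1 of P. Cirilo, Y. Lima and E. Pujals \cite{CLP}. It provides, for each of them, a roof function $\phi\in\bigcap_{1\le p<\infty}L^p(\T)$ such that $F$ is ergodic. If $\al$ is also {\it divisible}, meaning that it has continued fraction denominators $q_{n_j}$ with $2q_{n_j}\mid q_{n_{j+1}}$ and $q_{n_j}\|q_{n_j}\al\|\to0$, then their $F$ is rationally ergodic along a subsequence and has a law of large numbers. We know of no proof of this theorem other than the original one. We prove it in the following stronger form.\footnote{Irrationality of $\al$ is a standing assumption in \cite{CLP}. Over a rational rotation no map of the form \eqref{eq flow} is ergodic.}

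\begin{theorem}\label{thm main}
For every irrational $\al$ there is a measurable $\phi:\T\to\Z$ such that
\begin{itemize}
\item[(a)] $|\phi|\le1$, so that $\phi\in L^p(\T)$ for all $1\le p\le\infty$;
\item[(b)] $F$ is conservative and ergodic;
\item[(c)] $F$ is rationally ergodic along a subsequence $(N_n)$, and there are constants $a_n>0$ such that, for every $f\in L^1(\mu)$,
\begin{equation}\label{eq main}
\frac1{a_n}\sum_{i=0}^{N_n-1}f\circ F^i\ \longrightarrow\ \int f\,d\mu\qquad\text{almost everywhere.}
\end{equation}
Consequently $F$ has a law of large numbers.
\end{itemize}
\end{theorem}

Here is the idea. When $\phi$ is a coboundary $u(x+\al)-u(x)$, each orbit of $F$ equidistributes on a vertical translate of the graph of $u$. So we want graphs that look like the whole cylinder. The zigzag
$$h(x)=2M\|qx\|,$$
which has $q$ teeth of height $M$, has such a graph when $M$ is large and $q$ is much larger. This remains true after adding a step function fixed in advance. On the other hand, $h(x+\al)-h(x)$ is tiny when $\|q\al\|$ is small enough. Thus a small perturbation of a coboundary spreads most orbits evenly over many levels, and Baire's theorem gives one $\phi$ for which this happens with better and better accuracy.

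The roof function of \cite{CLP} is also a limit of coboundaries of rapidly oscillating functions, and that was our starting point. There each stage adds a function with values $\pm1$, so the heights form a random walk. Ergodicity is deduced from a level-crossing property of this walk, and rational ergodicity from a separate exact count of returns for rational approximations of $\al$, which uses divisibility. The zigzag makes the distribution of heights flat in a single step. The number of visits to a set is then asymptotically constant and proportional to its measure, and this one fact gives both (b) and (c). Beyond basic measure theory, we use only the equidistribution of irrational rotations, Baire's theorem and Hopf's ratio ergodic theorem.

Section \ref{sec prelim} fixes the notation. Section \ref{sec roof} produces $\phi$ and contains all the estimates. Parts (b) and (c) are deduced in Sections \ref{sec erg} and \ref{sec rat}.

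\begin{remark}
Applying Baire's theorem in a closure of coboundaries is a classical device. It is the category form of the Anosov--Katok method \cite{AnK}, as in A. Fathi and M. Herman \cite{FH} and S. Glasner and B. Weiss \cite{GW}. Ergodic cocycles are built from coboundaries in \cite{Vo} and \cite{ALV}. In the group of all invertible maps preserving an infinite measure, category arguments give distributional limits \cite{AW} and rational ergodicity properties \cite{Aa13} along subsequences, and our sets $U_n$ are similar in form to the open sets of \cite{Aa13}. Those two results do not produce skew products over a prescribed rotation. For that one needs a density statement, which is Lemma \ref{lemma dense} below.
\end{remark}

\section{Preliminaries}\label{sec prelim}

\subsection{Notation}

Fix an irrational $\al$. We write $\la$ for Lebesgue measure on $\T\cong[0,1)$ and $\|\cdot\|_p$ for the norm of $L^p(\T)$. For real $t$, $\lfloor t\rfloor$ is the largest integer not exceeding $t$, and $\|t\|$ is the distance from $t$ to $\Z$. A {\it step function} is one that is constant on each member of a finite partition of $[0,1)$ into intervals, single points being allowed. For $u:\T\to\R$ let
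$$\Delta u(x)=u(x+\al)-u(x).$$

A {\it box} is a set $I\times\{k\}$, where $I\subset[0,1)$ is a half-open dyadic interval and $k\in\Z$. Enumerate the boxes as $B_1,B_2,\ldots$. One of them is
$$A=\T\times\{0\}.$$

\subsection{Birkhoff sums}

Let $S^\phi_Nf=\sum_{i=0}^{N-1}f\circ F_\phi^i$, and let $S_N^\phi(B)=S_N^\phi\ind_B$ be the number of visits to the set $B$. We omit $\phi$ when it is fixed. The following is Hopf's ratio ergodic theorem (see \S 2.2 of \cite{Aa97}).

\begin{theorem}[Hopf]\label{thm hopf}
Suppose that $F$ is conservative, and fix $\rho>0$ with $\int\rho\,d\mu=1$. For every $f\in L^1(\mu)$, the ratios $S_Nf/S_N\rho$ converge almost everywhere to an invariant function $f^*$, and $\int_Ef^*\rho\,d\mu=\int_Ef\,d\mu$ for every invariant measurable set $E$.
\end{theorem}

\subsection{Law of large numbers}

We use Aaronson's notions, with the same meaning as in \cite{CLP}. In both, $F$ is assumed conservative and ergodic.

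\begin{definition}
$F$ is {\it rationally ergodic along} $N_1<N_2<\cdots$ if some set $Y$ with $0<\mu(Y)<\infty$ and some constant $C$ satisfy the {\it Renyi inequality}
$$\int_YS_{N_n}(Y)^2\,d\mu\le C\left(\int_YS_{N_n}(Y)\,d\mu\right)^2\qquad\text{for all }n.$$
\end{definition}

\begin{definition}
$F$ has a {\it law of large numbers} if there is $L:\{0,1\}^\N\to[0,\infty]$ such that every measurable set $E$ satisfies $L(\ind_E(z),\ind_E(Fz),\ldots)=\mu(E)$ for almost every $z$.
\end{definition}

\section{Construction of the roof function}\label{sec roof}

\begin{proposition}\label{prop visits}
There are a measurable $\phi:\T\to\{-1,0,1\}$, positive integers $N_1<N_2<\cdots$ and positive numbers $a_n\to\infty$ such that, for every box $B$,
\begin{equation}\label{eq visits}
\frac{S_{N_n}(B)}{a_n}\ \longrightarrow\ \mu(B)
\end{equation}
both in $L^2(A)$ and almost everywhere on $\T\times\Z$.
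\end{proposition}

Let $X$ be the closure in $L^1(\T)$ of
$$\mathcal C=\{\Delta g\,;\ g:\T\to\Z\text{ is a step function and }|\Delta g|\le1\}.$$
It is a nonempty complete metric space, and its elements take values in $\{-1,0,1\}$. Let $U_n$ be the set of $\phi\in X$ for which there are $N\in\N$ and a real number $a\ge n$ with
\begin{equation}\label{eq Un}
\left\|\frac{S_N^\phi(B_j)}{a}-\mu(B_j)\right\|_{L^2(A)}<2^{-n}\qquad\text{for }j=1,\ldots,n.
\end{equation}

\subsection{Counting the visits for a coboundary}

\begin{lemma}\label{lemma dense}
Each $U_n$ is dense in $X$.
\end{lemma}

\begin{proof}
It suffices to approximate a given $\Delta g\in\mathcal C$. Fix $K\ge1$ that bounds $|g|$, the number of steps of $g$, and $|k|$ for each box $I\times\{k\}$ among $B_1,\ldots,B_n$. For positive integers $M,q$ such that $\ep=2M\|q\al\|<1$, define
$$h(x)=2M\|qx\|\qquad\text{and}\qquad u=\lfloor(1-\ep)g+h\rfloor.$$
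Then $u$ is a step function and $|\Delta h|\le\ep$. On every interval of length $1/q$, and hence on $\T$, the values of $h$ are uniformly distributed in $[0,M]$.

\medskip
\noindent{\bf Step 1.} {\it $\Delta u\in\mathcal C$ and $\|\Delta u-\Delta g\|_1\le8K\ep$.}
\smallskip

We have $|(1-\ep)\Delta g+\Delta h|\le1$. Numbers at distance at most $1$ have integer parts at distance at most $1$, so $|\Delta u|\le1$. Next, $u-g=\lfloor h-\ep g\rfloor$, and the values of $h-\ep g$ at $x$ and at $x+\al$ both lie within $2K\ep$ of $h(x)$. Hence $\Delta u(x)=\Delta g(x)$ unless $h(x)$ is within $2K\ep$ of an integer. This happens on a set of measure at most $4K\ep$, and there $|\Delta u-\Delta g|\le2$.

\medskip
Now let $B=I\times\{k\}$ be one of $B_1,\ldots,B_n$, and put
$$P(x)=M\cdot\la\{t\in I\,;\ u(t)=u(x)+k\}.$$

\noindent{\bf Step 2.} {\it $\frac MN\,S_N^{\Delta u}(B)(\,\cdot\,,0)\to P$ in $L^2(\T)$ as $N\to\infty$.}
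\smallskip

The point $F_{\Delta u}^i(x,0)=(x+i\al,\,u(x+i\al)-u(x))$ lies in $B$ exactly when $x+i\al$ lies in $\{t\in I\,;\,u(t)=u(x)+k\}$, which is a finite union of intervals. Equidistribution of $(x+i\al)_{i\ge0}$ gives convergence at every $x$, and all the functions are bounded by $M$.

\medskip
\noindent{\bf Step 3.} {\it $\|P-\mu(B)\|_2\le KM/q+\sqrt{10K/M}$.}
\smallskip

Fix $x$, and split $I$ into at most $K$ intervals on which $g$ is constant. Let $J$ be one of them, with $g=c$ on $J$. For $t\in J$,
$$u(t)=u(x)+k\iff h(t)\in W:=u(x)+k-(1-\ep)c+[0,1).$$
Let $\theta_J\in[0,1]$ be the length of $W\cap[0,M]$. The set $h^{-1}W$ occupies the fraction $\theta_J/M$ of every interval of length $1/q$. Cutting $J$ into such intervals and one shorter remainder, we get
\begin{equation}\label{eq J}
\left|M\la(J\cap h^{-1}W)-\theta_J\la(J)\right|\le M/q.
\end{equation}
Since $|u(x)-h(x)|\le K+1$, every point of $W$ is within $3K+2\le5K$ of $h(x)$. So $\theta_J=1$ unless $x$ belongs to
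$$D=\{h<5K\}\cup\{h>M-5K\},$$
a set of measure at most $10K/M$. Summing \eqref{eq J} over $J$ gives
$$|P(x)-\la(I)|\le KM/q+\ind_D(x),$$
which proves Step 3.

\medskip
It remains to choose $M$, $q$ and $N$, in this order. Take $M$ with $\sqrt{10K/M}<2^{-n-1}$. Because $\liminf_{q\to\infty}\|q\al\|=0$, we can take $q$ with $KM/q<2^{-n-1}$ and with $\ep$ as small as we please. By Steps 2 and 3, $\phi=\Delta u$ satisfies \eqref{eq Un} with $a=N/M$ for all large $N$, and $a\ge n$ once $N\ge nM$. By Step 1, $\Delta u$ is therefore an element of $U_n$ within $8K\ep$ of $\Delta g$.
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Proposition \ref{prop visits}]
Let $\phi,\psi\in X$. Outside a set of $x$ of measure at most $N\|\phi-\psi\|_1$, the two functions agree at $x,x+\al,\ldots,x+(N-1)\al$, and then $S_N^\phi(B)(x,0)=S_N^\psi(B)(x,0)$. Both counts lie in $[0,N]$, so
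$$\|S_N^\phi(B)-S_N^\psi(B)\|_{L^2(A)}^2\le N^3\|\phi-\psi\|_1.$$
Thus each $U_n$ is open. By Lemma \ref{lemma dense} and Baire's theorem, there is $\phi\in\bigcap_nU_n$.

Choose $N_n$ and $a_n\ge n$ as in \eqref{eq Un}. For each box, the $L^2(A)$-norms of the errors in \eqref{eq visits} are summable, so \eqref{eq visits} holds in $L^2(A)$ and almost everywhere on $A$. It holds almost everywhere on the other levels because
$$S_N(I\times\{k\})(x,y)=S_N(I\times\{k-y\})(x,0).$$
Finally $N_n\ge S_{N_n}(A)\to\infty$, so a subsequence of $(N_n)$ is increasing, and we pass to it.
\end{proof}

For the rest of the proof, $\phi$, $(N_n)$ and $(a_n)$ are those of Proposition \ref{prop visits}. Part (a) of Theorem \ref{thm main} holds by construction.

\section{Ergodicity}\label{sec erg}

By \eqref{eq visits}, $S_N(A)$ increases to infinity almost everywhere. If the iterates of a measurable set $V$ are pairwise disjoint, then
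$$\int_VS_N(A)\,d\mu=\sum_{i=0}^{N-1}\mu(A\cap F^iV)\le1\qquad\text{for all }N,$$
which forces $\mu(V)=0$. Hence $F$ is conservative and Theorem \ref{thm hopf} applies.

For every box $B$, \eqref{eq visits} gives, almost everywhere,
$$\ind_B^*=\lim_{n\to\infty}\frac{S_{N_n}(B)}{S_{N_n}(A)}\cdot\frac{S_{N_n}(A)}{S_{N_n}\rho}=\mu(B)\,\ind_A^*.$$
Let $E$ be an invariant set. Multiplying by $\rho$ and integrating over $E$, we obtain
$$\mu(E\cap B)=\mu(B)\,\mu(E\cap A).$$
So $\ind_E$ and the constant $\mu(E\cap A)$ have the same integral over every box, and are therefore equal almost everywhere. Thus $E$ or its complement is null, which proves (b).

\section{Rational ergodicity along $(N_n)$}\label{sec rat}

Since $S_{N_n}(A)/a_n\to1$ in $L^2(A)$ and $\mu(A)=1$,
$$\frac1{a_n}\int_AS_{N_n}(A)\,d\mu\longrightarrow1\qquad\text{and}\qquad\frac1{a_n^2}\int_AS_{N_n}(A)^2\,d\mu\longrightarrow1.$$
This gives the Renyi inequality for $Y=A$.

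Let $f\in L^1(\mu)$. By ergodicity, $f^*=\int f\,d\mu$ and $\ind_A^*=1$. Hence, almost everywhere,
$$\frac{S_{N_n}f}{a_n}=\frac{S_{N_n}f}{S_{N_n}(A)}\cdot\frac{S_{N_n}(A)}{a_n}\ \longrightarrow\ \int f\,d\mu,$$
which is \eqref{eq main}. Now define
$$L(\omega_0,\omega_1,\ldots)=\limsup_{n\to\infty}\frac1{a_n}\sum_{i=0}^{N_n-1}\omega_i.$$
If $\mu(E)<\infty$, then $L(\ind_E(z),\ind_E(Fz),\ldots)=\mu(E)$ almost everywhere by \eqref{eq main}. The same holds if $\mu(E)=\infty$, because $L$ is monotone and $E$ has subsets of arbitrarily large finite measure. So $L$ is a law of large numbers, and Theorem \ref{thm main} is proved. \qed

\section{Final comments}

\noindent{\bf 1.} The proof shows that the conclusions of Theorem \ref{thm main} hold for a dense $G_\delta$ set of $\phi\in X$. It also shows that the ratio of the second moment to the squared first moment in the Renyi inequality tends to $1$, the least value allowed by the Cauchy--Schwarz inequality.

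\medskip
\noindent{\bf 2.} In addition to their existence theorem, Cirilo, Lima and Pujals describe their particular example in detail: its roof function is an explicit series, and they compute its return sequence and the distribution of its returns along the chosen times. Our argument produces other roof functions, with no formula for $\phi$ or $(N_n)$, and makes no claim about that example.

\end{document}
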